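\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\nats}{{\mathbb N}}
\newcommand{\ints}{{\mathbb Z}}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\abp}{\rho^{\mathrm{ab}}}
\newcommand{\abeq}{\sim_{\mathrm{ab}}}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Abelian Saturation of Infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An infinite word is called abelian $f(n)$-saturated if, for some $c>0$, each of its factors of length $n$ contains at least $cf(n)$ factors with pairwise distinct Parikh vectors. Avgustinovich, Cassaigne, Karhum\"aki, Puzynina and Saarela proved that no binary word is abelian $n^2$-saturated, and the case of larger alphabets remained open. We show that such words exist on three letters. More precisely, on $k\geq 3$ letters the supremum of the possible asymptotic constants $c$ is $(k-1)/(2k)$, and it is not attained. We also complete the binary case: for nondecreasing $f$, there is an abelian $f(n)$-saturated binary word if and only if $\sum f(n)/n^3$ converges.
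\end{abstract}

\section{Introduction}

The abelian complexity of an infinite word, studied by G.~Richomme, K.~Saari and L.Q.~Zamboni in \cite{RSZ}, counts the Parikh vectors of the factors of each length, wherever they occur. It is easy to make this number large. It is harder to arrange that many Parikh vectors occur inside \emph{every} factor. A word of length $n$ has room for quadratically many of them, and it has been an open problem whether this order can be reached in all factors of an infinite word over some finite alphabet (see \cite{ACKPS} and the survey \cite{FP}). In this paper we solve the problem for every size of alphabet. We are guided by the principle, put forward in \cite{RSZ}, that the number of Parikh vectors is governed by balance.

Section~\ref{S:def} contains the definitions and recalls what was known. In Section~\ref{S:ext} we give a formula for the number of Parikh vectors occurring in a finite word, and derive upper bounds from it. In Section~\ref{S:bal} we compare this number with the imbalance of the word. Section~\ref{S:bin} uses the comparison to find all rates of saturation of binary words. In Section~\ref{S:main} we answer the open question by constructing, on every alphabet with at least three letters, quadratically saturated words whose constants approach the upper bound. The construction needs two auxiliary real functions, which are obtained in Section~\ref{S:random} by a probabilistic argument.

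\section{\label{S:def}Definition of abelian saturation}

Let $k\geq 2$ and $A_k=\{0,1,\ldots,k-1\}$. Positions in a word are numbered from $0$, and $u[i,j)$ stands for the factor $u_iu_{i+1}\cdots u_{j-1}$ of $u$. We write $|u|_c$ for the number of occurrences of the letter $c$ in $u$, and $\Psi(u)=(|u|_0,\ldots,|u|_{k-1})$ for the \emph{Parikh vector} of $u$. Words $u,v$ with $\Psi(u)=\Psi(v)$ are \emph{abelian equivalent}, in symbols $u\abeq v$.

For a finite or infinite word $u$, the \emph{abelian complexity} $\abp_u(\ell)$ is the number of Parikh vectors of its factors of length $\ell$. For a finite word $u$ and an infinite word $\omega$ we put
\[
\ab(u)=\sum_{\ell=1}^{|u|}\abp_u(\ell),\qquad
\sat_\omega(n)=\min\{\ab(u)\mid u \mbox{ is a factor of $\omega$ of length } n\}.
\]
The function $\sat_\omega$ is nondecreasing, and
\begin{equation}\label{E:trivial}
n\leq \sat_\omega(n)\leq \sum_{\ell=1}^n\abp_\omega(\ell).
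\end{equation}

\begin{definition}
Let $f$ be a positive nondecreasing function on the positive integers. An infinite word $\omega$ is \emph{abelian $f(n)$-saturated} if there is $c>0$ such that $\sat_\omega(n)\geq cf(n)$ for all $n\geq 1$.
\end{definition}

The notion comes from \cite{ACKPS}, where it is phrased with $\Theta(f(n))$. Only the lower bound concerns us here; for $f(n)=n^2$ the upper bound is automatic. By (\ref{E:trivial}) it suffices to check the condition for large $n$. The closest earlier result is the following.

\begin{theorem}[S.~Avgustinovich, J.~Cassaigne, J.~Karhum\"aki, S.~Puzynina, A.~Saarela, \cite{ACKPS}]\label{T:known}
No binary infinite word is abelian $n^2$-saturated. For each $0<\varepsilon<1$, some binary infinite word is abelian $n^{2-\varepsilon}$-saturated.
\end{theorem}

Our proofs do not use this theorem.

\begin{remark}\label{R:ur}
An infinite word is \emph{uniformly recurrent} if each of its factors occurs in all its sufficiently long factors. It is classical that for any infinite word $\omega$ there is a uniformly recurrent word $\omega'$ all of whose factors are factors of $\omega$. Then $\sat_{\omega'}\geq\sat_\omega$ and $\abp_{\omega'}\leq\abp_\omega$.
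\end{remark}

\section{\label{S:ext}Extremal values}

We first ask how large $\ab(u)$ can be. We count each Parikh vector at its last occurrence, in the way one counts the points visited by a random walk (compare A.~Dvoretzky and P.~Erd\H{o}s \cite{DE}).

Let $|u|=n$. A pair of positions $(i,j)$ with $0\leq i<j<n$ is \emph{mixed} if $u_i\neq u_j$. It is a \emph{returning pair} if it is mixed and
\begin{equation}\label{E:return}
u[i,i+m)\abeq u[j,j+m)\quad\mbox{for some $m$ with } 1\leq m\leq n-j.
\end{equation}
Let $r(u)$ be the number of returning pairs.

\begin{lemma}\label{L:count}
For every word $u$ of length $n$ over $A_k$,
\[
\ab(u)=n+\frac12\Bigl(n^2-\sum_{c\in A_k}|u|_c^2\Bigr)-r(u).
\]
\end{lemma}

\begin{proof}
The number $\ab(u)$ is the number of intervals $[i,j)$, with $0\leq i<j\leq n$, such that no factor abelian equivalent to $u[i,j)$ begins after position $i$. The $n$ intervals with $j=n$ have this property. Let $j<n$. Since
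\[
\Psi(u[i+m,j+m))-\Psi(u[i,j))=\Psi(u[j,j+m))-\Psi(u[i,i+m)),
\]
the interval $[i,j)$ has the property exactly when (\ref{E:return}) fails. If $u_i=u_j$, then (\ref{E:return}) holds with $m=1$. Hence we are counting the mixed pairs which are not returning. The middle term of the formula is the number of all mixed pairs.
\end{proof}

From now on we set
\[
\kappa_k=\frac{k-1}{2k}.
\]

\begin{theorem}\label{T:upper}
Every word $u$ of length $n$ over $A_k$ satisfies $\ab(u)\leq n+\kappa_kn^2$, with equality for $u=0^m1^m\cdots(k-1)^m$. Every infinite word $\omega$ over $A_k$ satisfies
\[
\limsup_{n\to\infty}\frac{\sat_\omega(n)}{n^2}<\kappa_k .
\]
\end{theorem}

\begin{proof}
As $\sum_c|u|_c^2\geq n^2/k$, Lemma~\ref{L:count} gives $\ab(u)\leq n+\kappa_kn^2-r(u)$. In $0^m1^m\cdots(k-1)^m$ all letters are equally frequent. Moreover no mixed pair $(i,j)$ is returning, because the letter $u_i$ does not occur from position $j$ on. This proves the first assertion.

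For the second one we may assume that $\omega$ is uniformly recurrent, by Remark~\ref{R:ur}. If $\omega$ is constant, then $\sat_\omega(n)=n$. Otherwise $\omega$ has a factor $ava$, where $a$ is a letter and $v$ begins with a different letter. Choose $g$ such that every factor of length $g$ contains $ava$. A factor $u$ of length $n$ contains $\lfloor n/g\rfloor$ disjoint occurrences of $ava$. Given two of them, let $i$ be the position of $av$ in the first and $j$ the position of $va$ in the second. Then $(i,j)$ is a returning pair. Thus $r(u)\geq\binom{\lfloor n/g\rfloor}{2}$, and the upper limit is at most $\kappa_k-1/(2g^2)$.
\end{proof}

\section{\label{S:bal}Links with balance}

A word is \emph{$C$-balanced}, for a real number $C\geq0$, if $\bigl||v|_c-|w|_c\bigr|\leq C$ for each letter $c$ and any two factors $v,w$ of the same length. It was observed in \cite[Lemma~4.1]{RSZ} that an infinite word has bounded abelian complexity exactly when it is $C$-balanced for some $C$. We need a quantitative version for finite words. For a binary word $u$ and $0\leq\ell\leq|u|$, let $\beta_u(\ell)$ be the largest value of $|v|_1-|w|_1$ over the factors $v,w$ of $u$ of length $\ell$.

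\begin{lemma}\label{L:balance}
Let $u$ be a word of length $n$ over $A_k$.
\begin{enumerate}
\item If $u$ is $C$-balanced, then $\ab(u)\leq n(C+1)^{k-1}$.
\item If $k=2$ and $1\leq L\leq n$, then $\ab(u)\geq \frac L2\,(\beta_u(L)+2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For factors of a given length, the Parikh vector is determined by $k-1$ coordinates. In a $C$-balanced word each of them takes at most $C+1$ values, whence the first statement.

Let $k=2$. When a window moves by one position, its number of $1$'s changes by at most one. Therefore $\abp_u(\ell)=\beta_u(\ell)+1$. Cutting factors of length $L$ after $\ell$ letters gives $\beta_u(L)\leq\beta_u(\ell)+\beta_u(L-\ell)$. Summing over $0\leq\ell\leq L$ we get $2\sum_{\ell=1}^L\beta_u(\ell)\geq L\beta_u(L)$, and the second statement follows.
\end{proof}

Thus quadratic saturation on two letters would require an imbalance of order $n$ in every factor of length $n$. On three letters the lemma only demands an imbalance of order $\sqrt n$. This explains the different outcomes of the next two sections.

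\section{\label{S:bin}The saturation of binary words}

The gap left by Theorem~\ref{T:known} is closed by a convergence criterion.

\begin{theorem}\label{T:binary}
Let $f$ be positive and nondecreasing. There exists an abelian $f(n)$-saturated binary infinite word if and only if
\[
\sum_{n\geq1}\frac{f(n)}{n^3}<\infty .
\]
\end{theorem}

For instance, the order $n^2/(\log n)^{1+\varepsilon}$ is possible for every $\varepsilon>0$, whereas $n^2/\log n$ and even $n^2/(\log n\log\log n)$ are not.

\begin{proof}
Since $f$ is nondecreasing, the condition is equivalent to $\sum_j f(2^j)/4^j<\infty$.

\medskip
\noindent\emph{Necessity.} Let $\omega$ be a binary infinite word. We show that its heaviest factors are well balanced. Let $m_j$ be the maximum of $|u|_1/2^j$ over the factors $u$ of length $2^j$. Then $1\geq m_0\geq m_1\geq\cdots\geq0$. Put
\[
D_j=\sum_{0\leq i<j}2^i(m_i-m_j).
\]
Fix $j$ and a factor $u$ of length $2^j$ realizing $m_j$, and write $e(v)=|v|_1-m_j|v|$. A factor $v$ shorter than $u$ is a product of factors whose lengths are distinct powers $2^i$ with $i<j$. Hence $e(v)\leq D_j$. If $u=v'vv''$ with $v$ nonempty, then $e(u)=0$ gives $e(v)=-e(v')-e(v'')\geq-2D_j$. So $u$ is $3D_j$-balanced, and Lemma~\ref{L:balance} yields $\sat_\omega(2^j)\leq2^j(1+3D_j)$. Now
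\[
\sum_{j\geq0}\frac{D_j}{2^j}=\sum_{t\geq1}2^{-t}\sum_{i\geq0}(m_i-m_{i+t})\leq\sum_{t\geq1}t\,2^{-t}=2 .
\]
Consequently every binary infinite word satisfies
\[
\sum_{j\geq0}\frac{\sat_\omega(2^j)}{4^j}\leq 8 ,
\]
and the condition is necessary.

\medskip
\noindent\emph{Sufficiency.} We discretize a series of the type introduced by T.~Takagi \cite{Takagi}. For $j\geq1$ let $a_j=\gamma f(2^{j+2})/4^j$, where $\gamma>0$ is chosen so that $\sum_{j\geq 1}a_j=1/2$. Set
\[
F(x)=\frac x2+\sum_{j\geq1}a_j\dist(x,2^j\ints),\qquad
\omega_x=\lfloor F(x+1)\rfloor-\lfloor F(x)\rfloor\quad(x\in\nats).
\]
As $0\leq F(x+1)-F(x)\leq1$, the word $\omega$ is binary.

Let $u$ be a factor of length $n\geq4$. Choose $j\geq1$ with $2^{j+1}\leq n<2^{j+2}$, and let $L=2^{j-1}$. Then $u$ contains $\omega[z,z+2L)$ for some multiple $z$ of $2^j$. For $i<j$ the function $\dist(\cdot,2^i\ints)$ vanishes at $z$, $z+L$ and $z+2L$. For $i>j$ it is affine on $[z,z+2L]$. Hence
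\[
2F(z+L)-F(z)-F(z+2L)=2^ja_j .
\]
Taking integer parts, we see that the first half of $\omega[z,z+2L)$ has at least $2^ja_j-2$ more $1$'s than the second half. So $\beta_u(L)+2\geq2^ja_j$, and by Lemma~\ref{L:balance},
\[
\ab(u)\geq\frac{4^ja_j}{4}=\frac{\gamma}{4}f(2^{j+2})\geq\frac\gamma4f(n). \qedhere
\]
\end{proof}

\section{\label{S:main}An answer to the question on larger alphabets}

Theorem~\ref{T:known} leads to the question, recorded in \cite{FP}, whether abelian $n^2$-saturated words exist over more than two letters. They do, and all their long factors can be nearly extremal in the sense of Theorem~\ref{T:upper}.

\begin{theorem}\label{T:main}
Let $k\geq3$ and $\varepsilon>0$. There is a uniformly recurrent word $\omega$ over $A_k$ such that
\[
\sat_\omega(n)\geq\Bigl(\frac{k-1}{2k}-\varepsilon\Bigr)n^2
\]
for all sufficiently large $n$, and such that $\abp_\omega(n)=O(n^{1+\varepsilon})$. In particular, there is an abelian $n^2$-saturated ternary word.
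\end{theorem}

By Theorem~\ref{T:upper}, the inequality cannot hold with $\varepsilon$ replaced by a quantity tending to $0$. By (\ref{E:trivial}), the exponent $1+\varepsilon$ cannot be replaced by one smaller than $1$.

Our word is a perturbation of the periodic word $(0^R1^R\cdots(k-1)^R)^\infty$ with $R$ large. Its letters are almost equally frequent, so by Lemma~\ref{L:count} we only have to make returning pairs rare. A congruence condition on the lengths of the runs takes care of small values of $m$ in (\ref{E:return}). For large $m$ we give two letters independent imbalances, of order slightly above $\sqrt m$. These are supplied by the next lemma, whose proof occupies Section~\ref{S:random}. For a function $U:\ints\to\reals$ we write
\[
\Delta U(x,y,p)=U(x+p)-U(x)-U(y+p)+U(y).
\]

\begin{lemma}\label{L:functions}
Let $0<\delta\leq1/8$ and $H=(1+\delta)/2$. There exist functions $U_0,U_1:\ints\to\reals$ vanishing at $0$, and an integer $p_0\geq1$, with the following properties.
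\begin{enumerate}
\item Each $U_c$ is $\delta$-Lipschitz, and $|U_c(x+p)-U_c(x)|=O(p^H)$ for $p\geq 1$, uniformly in $x$.
\item In any interval of $N$ consecutive integers there are at most $\delta N^2$ pairs $x<y$ such that, for some integer $p$ with $p_0\leq p\leq N$,
\[
|\Delta U_0(x,y,p)|\leq15\quad\mbox{and}\quad|\Delta U_1(x,y,p)|\leq15 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\delta=\min(1/8,\varepsilon/40)$, and take $U_0,U_1,p_0$ from Lemma~\ref{L:functions}. Put $U_2=-U_0-U_1$, and $U_c=0$ for $3\leq c<k$. These $k$ functions are $2\delta$-Lipschitz and their sum is zero. Choose integers $T$, $M$, $R$ with
\[
T>\max(p_0,216/\delta),\qquad M=2^{T+1},\qquad \delta R\geq\max(M,30k^2p_0).
\]

\medskip
\noindent\emph{The word.} For $c\in A_k$ and $x\in\nats$, let $Q_c(x)$ be the unique integer such that
\begin{equation}\label{E:Q}
0\leq Q_c(x)-R\,(x+U_c(x))<M,\qquad Q_c(x)\equiv 2^{\,x\bmod T}\pmod M .
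\end{equation}
Thus $Q_c(0)=1$. The numbers $t_c(x)=Q_c(x+1)-Q_c(x)$ satisfy $|t_c(x)-R|\leq3\delta R$, so they lie between $R/2$ and $2R$. Define
\[
B_x=0^{t_0(x)}1^{t_1(x)}\cdots(k-1)^{t_{k-1}(x)},\qquad\omega=B_0B_1B_2\cdots .
\]
We call the words $B_x$ \emph{blocks}, and the $k$ powers composing a block its \emph{runs}. By Remark~\ref{R:ur} it is enough to prove the two estimates of the theorem for this word $\omega$.

Let $\pi_c(i)$ be the number of occurrences of $c$ in $\omega[0,i)$. The block $B_x$ begins at position $\sum_c(Q_c(x)-1)$, which differs from $kRx$ by at most $kM\leq kR/8$. Hence, if the position $i$ lies in $B_x$, then
\begin{equation}\label{E:position}
-\frac18\leq\frac{i}{kR}-x\leq\frac98,\qquad
\Bigl|\frac{\pi_c(i)}{R}-x-U_c(x)\Bigr|\leq3 .
\end{equation}

\medskip
\noindent\emph{Abelian complexity.} Let $v$ be a factor of length $\ell$. By (\ref{E:position}) and the first part of Lemma~\ref{L:functions}, we have $|v|_c=\ell/k+O(\ell^H)$ for $c=0,1$, and $|v|_c=\ell/k+O(1)$ for $c\geq3$. These numbers determine $|v|_2$. Therefore $\abp_\omega(\ell)=O(\ell^{2H})=O(\ell^{1+\delta})$.

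\medskip
\noindent\emph{Mixed pairs.} Fix an occurrence in $\omega$ of a factor $u$ of length $n$. Below, $n$ is large in terms of $k,\delta,T,R$ only. In each block, each letter has frequency at most $\frac{1+3\delta}{k(1-3\delta)}\leq\frac{1+10\delta}{k}$. Allowing for two incomplete blocks, we get $|u|_c\leq(1+10\delta)n/k+4R$. Since $\sum_c|u|_c^2\leq n\max_c|u|_c$ and $k\geq3$, it follows that for large $n$
\begin{equation}\label{E:mixed}
\frac12\Bigl(n^2-\sum_c|u|_c^2\Bigr)\geq(\kappa_k-2\delta)n^2 .
\end{equation}

\medskip
\noindent\emph{Returning pairs.} We number the positions of $u$ as in $\omega$. The indices of the blocks meeting $u$ form an interval $I$ of $N$ integers, where $T\leq N\leq3n/(kR)$ for large $n$. A block has at most $2kR$ letters. So, for any $\theta>0$, a set of at most $\theta N^2$ pairs of blocks accounts for at most $36\,\theta n^2$ pairs of positions.

For each returning pair $(i,j)$ of $u$, choose $m$ as in (\ref{E:return}), so that
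\begin{equation}\label{E:pi}
\pi_c(i+m)-\pi_c(i)=\pi_c(j+m)-\pi_c(j)\qquad(c\in A_k).
\end{equation}
Let the positions $i$, $j$, $i+m$, $j+m$ lie in $B_x$, $B_y$, $B_{x+p}$, $B_{y+q}$ respectively. Then $x$, $y$ and $x+p$ belong to $I$; in particular $p\leq N$. By (\ref{E:position}), both $p$ and $q$ are within $5/4$ of $m/(kR)$, so $|p-q|\leq2$. We distinguish three cases.

\medskip
\noindent\emph{Case 1: $y-x$ is congruent to $-1$, $0$ or $1$ modulo $T$.} There are at most $3N(N/T+1)\leq6N^2/T$ such pairs $(x,y)$. They account for at most $216n^2/T\leq\delta n^2$ pairs $(i,j)$.

\medskip
\noindent\emph{Case 2: Case 1 does not hold, and $p\geq p_0$.} Here $x<y$. For $c=0,1$, relations (\ref{E:position}) and (\ref{E:pi}) give
\[
|p-q+U_c(x+p)-U_c(x)-U_c(y+q)+U_c(y)|\leq12 .
\]
Hence $|\Delta U_c(x,y,p)|\leq12+2+2\delta\leq15$. By Lemma~\ref{L:functions} there are at most $\delta N^2$ such pairs $(x,y)$. They account for at most $36\,\delta n^2$ pairs $(i,j)$.

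\medskip
\noindent\emph{Case 3: Case 1 does not hold, and $p<p_0$.} Let $a,b,a',b'$ be the letters of $\omega$ at positions $i,j,i+m,j+m$. Recall that $a\neq b$. We claim that $\{a',b'\}\neq\{a,b\}$.

Suppose the contrary, and consider the abelian equivalent words $v=\omega[i,i+m)$ and $w=\omega[j,j+m)$. Both contain $a$ and $b$; the first begins with $a$ and the second with $b$. If they contained no other letter, then $ab$ and $ba$ would both be factors of $\omega$. This is impossible, since the runs follow one another in cyclic order and $k\geq3$. So some letter $c\notin\{a,b\}$ occurs in both $v$ and $w$.

None of our four positions carries the letter $c$. Thus a run of $c$ which meets $v$ lies entirely in $v$, and likewise for $w$. It follows that
\[
Q_c(x_2)-Q_c(x_1)=|v|_c=|w|_c=Q_c(y_2)-Q_c(y_1)
\]
for some integers with $x_1\in\{x,x+1\}$, $y_1\in\{y,y+1\}$ and $0<x_2-x_1\leq p+1<T$. By (\ref{E:Q}),
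\[
2^{\,x_2\bmod T}+2^{\,y_1\bmod T}\equiv2^{\,x_1\bmod T}+2^{\,y_2\bmod T}\pmod M .
\]
Both sides are positive and smaller than $M$, so they are equal. A sum of two powers of $2$ determines the two exponents up to order. Therefore $x_1$ is congruent to $x_2$ or to $y_1$ modulo $T$. The first possibility contradicts $0<x_2-x_1<T$, and the second puts us in Case~1. The claim is proved.

Thus $a\notin\{a',b'\}$ or $b\notin\{a',b'\}$. Consider the first alternative, and fix $j,x,p,q,a,a',b'$; there are at most $5k^3p_0\,nN$ choices. These data determine the three runs containing $j$, $i+m$ and $j+m$. None of them is a run of $a$, so $\pi_a$ is constant on each. Then (\ref{E:pi}) determines $\pi_a(i)$, and this determines $i$ because $\omega_i=a$. The second alternative is symmetric. Altogether Case~3 concerns at most
\[
10k^3p_0\,nN\leq 30k^2p_0\,n^2/R\leq\delta n^2
\]
pairs $(i,j)$.

\medskip
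Adding up the three cases gives $r(u)\leq38\,\delta n^2$. By Lemma~\ref{L:count} and (\ref{E:mixed}), we conclude that $\ab(u)\geq(\kappa_k-40\delta)n^2\geq(\kappa_k-\varepsilon)n^2$.
\end{proof}

The obstruction on two letters disappears under a slight refinement of the equivalence. Following \cite{KSZ}, two words are \emph{$2$-abelian equivalent} if every word of length at most $2$ occurs equally often in both.

\begin{corollary}
There exist $c>0$ and a binary infinite word in which every factor of length $n$ contains at least $cn^2$ factors that are pairwise not $2$-abelian equivalent.
\end{corollary}

\begin{proof}
Let $\omega$ be an abelian $n^2$-saturated ternary word, and let $\varphi$ be the morphism $0\mapsto01$, $1\mapsto001$, $2\mapsto011$. The words $01$, $0$ and $1$ occur in $\varphi(v)$ respectively $|v|$, $|v|+|v|_1$ and $|v|+|v|_2$ times. So the $2$-abelian class of $\varphi(v)$ determines $\Psi(v)$. Every factor of $\varphi(\omega)$ of length $n$ contains $\varphi(u)$ for some factor $u$ of $\omega$ with $|u|\geq n/3-2$, and the result follows.
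\end{proof}

\section{\label{S:random}Two functions with few repeated increments}

It remains to prove Lemma~\ref{L:functions}. We use a random series of piecewise affine functions, in the spirit of P.~L\'evy's construction of Brownian motion. The underlying idea is the familiar one that a planar random path spreading faster than $\sqrt p$ seldom comes back. Since we need a statement about \emph{every} interval, we make each term of the series periodic. The periods are long enough to provide independence for most pairs of points, and short enough to leave few intervals to be checked at each scale.

\begin{proof}[Proof of Lemma~\ref{L:functions}]
All implied constants depend on $\delta$ only. For $j\geq0$ put
\[
K_j=2^{\lceil\delta j/16\rceil},\qquad P_j=2^jK_j .
\]
Note that $P_j$ divides $P_{j+1}$. For $c\in\{0,1\}$ and $j\geq0$, let $G_{c,j}:\reals\to[0,1]$ be a continuous function of period $P_j$ which is affine between consecutive multiples of $2^j$. It is determined by its values at the $K_j$ multiples of $2^j$ in $[0,P_j)$. We choose all these values, for all $c$ and $j$, independently and uniformly in $[0,1]$. Define
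\[
U_c(x)=\frac\delta7\sum_{j\geq0}2^{Hj}\bigl(G_{c,j}(x)-G_{c,j}(0)\bigr).
\]
The function $G_{c,j}$ is $2^{-j}$-Lipschitz. As $H\leq3/4$ and $\sum_{j\geq0}2^{-j/4}<7$, the series converges and $U_c$ is $\delta$-Lipschitz. Moreover
\[
|U_c(x+p)-U_c(x)|\leq\sum_{j\geq0}2^{Hj}\min(1,p2^{-j})=O(p^H).
\]
So the first property holds for every outcome.

Let $U_c^{s}$ be the partial sum over $j\leq4s$. The difference $U_c-U^s_c$ is $2^{-s}$-Lipschitz, whence
\begin{equation}\label{E:trunc}
|\Delta U_c(x,y,p)-\Delta U_c^s(x,y,p)|\leq4\qquad(0\leq p<2^{s+1}).
\end{equation}

Fix an integer $h\geq1$ with $2^{1-h}\leq\delta/3$. We only consider integers $s\geq h$ large enough that $P_{s-h}\geq2^{s+3}$. An integer is \emph{$s$-regular} if its least nonnegative residue modulo $P_{s-h}$ lies in
\[
[\,2^{s-h+1},\ P_{s-h}-2^{s+2}\,].
\]
An \emph{$s$-triple} is a triple of integers $(x,y,p)$ such that $y-x$ is $s$-regular and $2^s\leq p<2^{s+1}$. It is \emph{bad} if $|\Delta U^s_c(x,y,p)|\leq19$ for both $c=0$ and $c=1$.

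\medskip
\noindent\emph{Step 1: a given $s$-triple is bad with probability $O(2^{-(1+\delta)s})$.}

Let $j=s-h$, and let $z$ be a multiple of $2^j$ nearest to $x$. The value $G_{c,j}(x)$ is a convex combination of the chosen random values, in which $G_{c,j}(z)$ has weight at least $1/2$. The residues of $p$, $y-x$ and $y+p-x$ modulo $P_j$ all lie in $[2^{j+1},P_j-2^{j+1}]$. Hence the points $x+p$, $y$ and $y+p$ are at distance more than $2^j$ from $z+P_j\ints$, and the values of $G_{c,j}$ at these points do not involve $G_{c,j}(z)$.

Once all other random values are fixed, $\Delta U^s_c(x,y,p)$ is therefore an affine function of $G_{c,j}(z)$, with slope at least $\delta2^{Hj}/14$ in absolute value. It falls in $[-19,19]$ with probability $O(2^{-Hs})$. The events for $c=0$ and $c=1$ are independent, and $2H=1+\delta$.

\medskip
\noindent\emph{Step 2: few bad triples in dyadic windows.}

An \emph{$s$-window of order $J$} is an interval $W=[z-2^J,z+2^J]$, where $J\geq0$, $2^J\leq2P_{4s}$ and $z\in2^J\ints$. Let $Z_s(W)$ be the number of bad $s$-triples with $x,y,x+p,y+p\in W$. By Step~1 its expectation is $O(4^J2^{-\delta s})$. By Markov's inequality, the bound
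\begin{equation}\label{E:window}
Z_s(W)\leq4^J2^{-\delta s/2}
\end{equation}
fails with probability $O(2^{-\delta s/2})$.

For fixed $s$ and $J$, the infinitely many windows give only a few distinct random variables $Z_s(W)$. Indeed, let $\nu$ be the largest integer in $[0,4s]$ such that $2^\nu$ divides $z$. Suppose that $\nu<j\leq4s$. Then $2^j$ does not divide $z$, and so $j>J$. As $z$ is the only multiple of $2^J$ in the interior of $W$, this interior contains no multiple of $2^j$. Thus $G_{c,j}$ is affine on $W$, and it contributes nothing to $\Delta U_c^s(x,y,p)$ when the four points are in $W$. The remaining functions $G_{c,j}$, with $j\leq\nu$, have period $P_\nu$. Hence the random variable $Z_s(W)$ depends on $z$ only through $\nu$ and the residue of $z$ modulo $P_\nu$. Since $2^\nu$ divides $z$, there are at most $K_\nu\leq K_{4s}$ such residues.

For a given $s$ there are $O(s)$ values of $J$ and $O(s)$ values of $\nu$, while $K_{4s}=O(2^{\delta s/4})$. So the probability that (\ref{E:window}) fails for some $s$-window is $O(s^22^{-\delta s/4})$. This is summable in $s$. We may therefore fix an integer $s_0$ and an outcome such that (\ref{E:window}) holds for all $s\geq s_0$ and all $s$-windows. Increasing $s_0$ if necessary, we also assume that
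\begin{equation}\label{E:s0}
\sum_{s\geq s_0}36\cdot2^{-\delta s/2}\leq\frac\delta3,\qquad
\sum_{s\geq s_0}\frac{40\cdot2^h}{K_{s-h}}\leq\frac\delta3 .
\end{equation}
We put $p_0=2^{s_0}$.

\medskip
\noindent\emph{Step 3: if $I$ is an interval of $N$ integers and $p_0\leq2^s\leq N$, then at most $36\cdot2^{-\delta s/2}N^2$ bad $s$-triples have $x,y\in I$.}

Write $P=P_{4s}$. Suppose first that $3N\leq2P$, and take the least $J$ with $2^J\geq3N$. Then $2^J\leq2P$ and $2^J<6N$. As $p<2N$, all the points $x,y,x+p,y+p$ lie in $[\min I,\min I+3N]$, which is contained in an $s$-window of order $J$. The bound follows from (\ref{E:window}).

Suppose now that $3N>2P$. Being a bad $s$-triple is unaffected by adding a multiple of $P$ to $x$, or to $y$. By (\ref{E:window}) for the window $[-2P,2P]$, at most $4P^22^{-\delta s/2}$ bad $s$-triples have $x,y\in[0,P)$. Each residue class modulo $P$ has at most $N/P+1\leq5N/(2P)$ elements in $I$. This leaves at most $25\cdot2^{-\delta s/2}N^2$ bad $s$-triples with $x,y\in I$.

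\medskip
\noindent\emph{Step 4: the second property.}

Let $I$ be an interval of $N$ integers, let $x<y$ be in $I$, and let $p$ be as in the second property. Define $s$ by $2^s\leq p<2^{s+1}$, so that $p_0\leq2^s\leq N$. By (\ref{E:trunc}), one of the following holds:
\begin{itemize}
\item[(i)] $y-x<2^{1-h}N$;
\item[(ii)] $y-x\geq2^{1-h}N$, and $y-x$ is not $s$-regular;
\item[(iii)] $(x,y,p)$ is a bad $s$-triple.
\end{itemize}
At most $\delta N^2/3$ pairs satisfy (i), by the choice of $h$. At most $\delta N^2/3$ pairs satisfy (iii) for some $s$ and $p$, by Step~3 and (\ref{E:s0}).

In case (ii) we have $y-x\geq2^{s-h+1}$. So $y-x$ is at distance less than $2^{s+2}$ from a \emph{positive} multiple of $P_{s-h}$, and this multiple is at most $N+2^{s+2}\leq5N$. For a given $s$, the difference $y-x$ can thus take at most
\[
\frac{5N}{P_{s-h}}\cdot2^{s+3}=\frac{40\cdot2^hN}{K_{s-h}}
\]
values, each of which comes from at most $N$ pairs. By (\ref{E:s0}), at most $\delta N^2/3$ pairs satisfy (ii) for some $s$. The total is at most $\delta N^2$, as required.
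\end{proof}

The words of Theorem~\ref{T:main} come from a random choice, and we do not know whether a fixed point of a ternary morphism can be abelian $n^2$-saturated. Nor do we know whether an abelian $n^2$-saturated word can have abelian complexity $O(n)$.

\end{document}
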